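\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ax}{\mathcal{A}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Exponential heating of ions in a Paul trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Paul trap confines a charged particle by a time-periodic quadrupole field. Several ions that share a trap draw energy from this field, and the boundedness problem asks whether such `radio-frequency heating' can go on forever. The phenomenon has been studied at length by experiment and by simulation.
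We prove that, for an open set of full measure of stable parameters of the standard traps, and for any number $N\geq 2$ of identical ions, there are solutions whose energy grows exponentially. They survive a small friction, of a size independent of $N$.
For two ions we express the supremum of the growth rates through three circle diffeomorphisms. The sign of the same quantity separates exponential heating from uniform ultimate boundedness. We also find resonance curves on which two ions cannot heat exponentially.
\end{abstract}

\maketitle

\section{Introduction}

The boundedness problem for a periodically driven mechanical system asks whether the drive can transfer an unlimited amount of energy to the system. For one degree of freedom the answer is often negative, owing to invariant curves \cite{Morris}. For more degrees of freedom unbounded motions are expected, but they are hard to exhibit in equations prescribed by physics, and harder still if energy is also lost to friction.

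A basic system of this kind is the Paul trap \cite{Paul}, used in mass spectrometers, atomic clocks and quantum computers. An electrostatic potential in vacuum has no strict local minimum, so the trap uses a saddle that oscillates in time. For suitable parameters, called stable, every motion of a single ion is bounded.

When two or more ions are stored, they absorb energy from the oscillating field. This is radio-frequency (rf) heating. It has been known since the early experiments \cite{WSL}, and it is the main effect that cooling has to overcome in order to turn a cloud of ions into a crystal \cite{BKQW,vanMourik}. To our knowledge, it has not been decided for any $N\geq 2$, with or without friction, whether the equations of $N$ ions in a stable trap have an unbounded solution. The difficulty is that the trap is linear and the interaction decays with distance. The larger the cloud, the closer it is to a set of independent stable oscillators, so the heating could well shut itself off.

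Specifically, we study the equations
\begin{equation}\label{eqn:main}
\ddot x_i+2\gamma\dot x_i+Q(t)x_i=\sum_{j\neq i}\frac{x_i-x_j}{|x_i-x_j|^3},
\qquad x_1,\dots,x_N\in\R^3,
\end{equation}
where $Q(t)$ is a periodic diagonal matrix of trace zero, and $\gamma\geq 0$ is a friction coefficient that models the cooling. The precise assumptions are in Section~\ref{sec:model}.

We show that for a typical stable trap, all small $\gamma\geq0$, and every $N\geq 2$, there is a solution whose energy satisfies
\[
C^{-1}e^{2\sigma t}\leq E(t)\leq Ce^{2\sigma t}\quad\textrm{for all } t\geq 0,
\]
with $\sigma>0$. No growth faster than exponential is possible. The rf field is not assumed to be small or fast. The statement is Theorem~\ref{thm:main}. For two ions, Theorems~\ref{thm:two} and~\ref{thm:resonance} give the optimal rate, the threshold for the friction, and a family of exceptional traps.

\section{Isolated vs.\ interacting ions}

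An isolated ion obeys three uncoupled Hill equations, and Floquet theory describes it completely. For interacting ions the available information is mostly experimental and numerical. Bl\"umel, Kappler, Quint and Walther \cite{BKQW} attributed rf heating to deterministic chaos. Nam, Weiss and Bl\"umel \cite{NWB} extracted formulas for the mean heating rate of \eqref{eqn:main} from simulations. They point out that a derivation from first principles is lacking even for $N=2$, and that very large clouds are out of reach of their numerics.

The closest physical study is by van Mourik et al.\ \cite{vanMourik}. Their simulations of two ions show that the energy changes in jumps at close encounters, with a sign that depends on the rf phase, and that its average grows roughly like $t^{1/2}$. Our solutions also gain energy through close encounters, but each encounter is aimed so as to produce the next one within a bounded time.

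Two examples show which features of \eqref{eqn:main} are needed for this.

\begin{ex}
In the usual pseudopotential approximation, $Q(t)$ is replaced by a constant positive matrix. The Hamiltonian is then proper and non-increasing along solutions, so all solutions are bounded for $t\geq0$. This approximation cannot detect heating.
\end{ex}

\begin{ex}
Take $\gamma=0$ and $Q(t)=W(t)\,\mathrm{Id}$, where $\ddot u+Wu=0$ has a Floquet solution $\rho e^{i\theta}$ with $\rho$ periodic and $\dot\theta=\rho^{-2}$. With $x_i=\rho y_i$, and $\theta$ as the new time, we get
\[
y_i''+y_i=\rho\sum_{j\neq i}\frac{y_i-y_j}{|y_i-y_j|^3}.
\]
The quantity $\sum(|y_i|^2+|y_i'|^2)$ is preserved both by the free motion and by instantaneous elastic collisions. So modulation and collisions alone do not amplify the motion. The Laplace equation rules out this isotropic field, and the resulting anisotropy is the source of growth in our proof.
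\end{ex}

The proof draws on several ideas from dynamics. Solutions that follow chains of collision orbits go back to Poincar\'e's second species solutions. They were constructed for small Newtonian singularities by Bolotin and MacKay \cite{BM}, and in a time-periodic problem by Bolotin \cite{Bolotin}. Our system has friction, its energy is unbounded, and many ions cross the center of the trap at once. We therefore prove the shadowing result that we need directly.

Growth of energy by switching between families of orbits was established by Gelfreich and Turaev \cite{GT} for slowly varying chaotic systems. For exponential acceleration in billiards see \cite{STR,Zhou}. An attracting periodic orbit of a circle map is also what causes exponential growth for waves in an oscillating cavity \cite{LP}. In Lemma~\ref{lem:criterion} we apply a gaining map on a favorable arc, and come back to that arc by a rotation in a bounded number of steps. Akingbade, Gidea and M-Seara \cite{AGS} use this scheme to overcome weak dissipation along pseudo-orbits of a rotator-pendulum system.

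\section{Model}\label{sec:model}

The ions are identical, and units are chosen so that the equations are \eqref{eqn:main}. By a \emph{trap} we mean a real-analytic, $\pi$-periodic matrix
\begin{equation}\label{eqn:trace}
Q(t)=\diag(Q_1(t),Q_2(t),Q_3(t)),\qquad Q_1+Q_2+Q_3=0.
\end{equation}
The two standard families have real parameters $a$ and $q\neq0$.
\begin{description}
\item[Ring trap] $Q_1=Q_2=a-2q\cos 2t$, and $Q_3=-2Q_1$.
\item[Linear trap] $Q_1=a-2q\cos 2t$, $Q_2=a+2q\cos 2t$, and $Q_3=-2a$.
\end{description}

We write $\LL x=\ddot x+2\gamma\dot x+Qx$. The substitution $x=e^{-\gamma t}u$ turns $\LL x=0$ into the Hill equations $\ddot u_k+(Q_k-\gamma^2)u_k=0$. We call $(Q,\gamma)$ \emph{stable} if their three monodromy matrices have traces in $(-2,2)$. In that case the $k$-th equation has a Floquet solution $\rho_ke^{i\theta_k}$, with $\rho_k>0$ analytic and $\pi$-periodic, normalized so that
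\begin{equation}\label{eqn:floquet}
\dot\theta_k=\rho_k^{-2},\qquad
Q_k-\gamma^2=\rho_k^{-4}-\frac{\ddot\rho_k}{\rho_k},\qquad
\theta_k(t+\pi)=\theta_k(t)+\pi\beta_k .
\end{equation}
The numbers $\beta_k>0$ are the \emph{tunes}.

We measure the size of a solution by the energy and by its growth rate,
\[
E=\frac12\sum_i\left(|x_i|^2+|\dot x_i|^2\right)+\sum_{i<j}\frac1{|x_i-x_j|},
\qquad
\chi=\limsup_{t\to\infty}\frac{\log E(t)}{2t}.
\]
Since $\dot E=\sum_i\dot x_i\cdot(x_i-Qx_i-2\gamma\dot x_i)$, we have
\begin{equation}\label{eqn:apriori}
|\dot E|\leq CE .
\end{equation}
Hence solutions exist for all time, have no collisions, and grow at most exponentially.

For $k=1,2,3$ define
\begin{equation}\label{eqn:fg}
f_k(s)=\theta_k^{-1}(\theta_k(s)+\pi),\qquad
g_k(s)=e^{-\gamma(f_k(s)-s)}\frac{\rho_k(s)}{\rho_k(f_k(s))}.
\end{equation}
A solution of $\LL x=0$ that leaves the origin at time $s$ along the $k$-th axis first returns at time $f_k(s)$, with its speed multiplied by $g_k(s)$. A \emph{chain} is a sequence of times $t_n$ and axes $k_n$, $n\geq0$, together with speeds $v_n$, such that
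\[
t_{n+1}=f_{k_n}(t_n),\qquad v_{n+1}=g_{k_n}(t_n)v_n,\qquad v_0=1 .
\]
The interval $[t_n,t_{n+1}]$ is a \emph{leg} of the chain. The \emph{heating exponent} of $(Q,\gamma)$ is
\begin{equation}\label{eqn:kappa}
\kappa=\lim_{T\to\infty}\ \sup\ \frac{\log v_n}{t_n-t_0},
\end{equation}
where the supremum is over all chains and all $n$ with $t_n-t_0\geq T$. It depends only on the motion of a single ion.

\section{Main results}

\begin{thm}\label{thm:main}
Let $Q_*$ be a trap such that $(Q_*,0)$ is stable and has three irrational tunes. There exist $\gamma_0,\sigma_0>0$ and a neighborhood $\mathcal U$ of $Q_*$ in the uniform norm with the following property.

For every trap $Q\in\mathcal U$, every $0\leq\gamma\leq\gamma_0$, and every $N\geq2$, the system \eqref{eqn:main} has a solution such that, for some $\sigma\geq\sigma_0$ and $C>0$,
\[
C^{-1}e^{2\sigma t}\leq E(t)\leq Ce^{2\sigma t}\quad\textrm{for all }t\geq0 .
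\]
Along it, $\limsup_{t\to\infty}e^{-\sigma t}|x_i(t)|>0$ for all the ions if $N$ is even, and for at least $N-1$ of them if $N$ is odd.
\end{thm}

In the ring and linear traps, for fixed $q$, each tune is strictly monotone in $a$ on each stability interval \cite{MW}. So the conclusion holds on an open subset of full measure of the stability region in the $(a,q)$-plane.

\begin{thm}\label{thm:two}
Let $N=2$, and let $(Q,\gamma)$ be stable.
\begin{itemize}
\item[(a)] Every solution has $\chi\leq\max\{\kappa,0\}$. If $\kappa<0$, there is $E_*$ such that every solution satisfies $\limsup_{t\to\infty}E(t)\leq E_*$.
\item[(b)] If $\kappa>0$ and at least one tune is irrational, then the supremum of $\chi$ over all solutions equals $\kappa$.
\item[(c)] Suppose that $\gamma=0$ and that $1,\beta_1,\beta_2,\beta_3$ are rationally independent. Then $\kappa>0$. Given $\sigma_0<\kappa$ and a non-empty open set $U\subset\R^{12}$, for all large $\lambda$ the set $\lambda U$ contains the initial condition at $t=0$ of a solution with $\chi>\sigma_0$.
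\end{itemize}
\end{thm}

In both standard families $\beta_1=\beta_2$. We call a ring trap \emph{resonant} if $1/\beta_1$ or $1/\beta_3$ is an integer, and a linear trap \emph{resonant} if $1/\beta_1$ is an integer.

\begin{thm}\label{thm:resonance}
Let $Q$ be a ring trap or a linear trap, with $(Q,\gamma)$ stable. If it is resonant, then $\kappa=-\gamma$. If it is not resonant, and $\beta_1,\beta_3$ are not both rational, then $\kappa>-\gamma$.
\end{thm}

By Theorem~\ref{thm:two}(a), two ions in a resonant trap never heat exponentially. So Theorem~\ref{thm:main} does not extend to all stable traps.

\begin{rem}
These results concern the existence of heating solutions and their extremal rate. We make no claim about Lebesgue-typical solutions, or about the mean rates measured in \cite{NWB,vanMourik}. We also do not decide whether slower unbounded solutions exist when $\kappa=0$.
\end{rem}

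\section{Preliminaries}

Throughout, $(Q,\gamma)$ is stable, and $e_1,e_2,e_3$ is the standard basis. The letters $c,C$ denote positive constants that may change from line to line, and $u\asymp v$ means $cv\leq u\leq Cv$.

\subsection{The linear flow}

Let $S(t,s)=\diag(S_1,S_2,S_3)$, where
\begin{equation}\label{eqn:S}
S_k(t,s)=e^{-\gamma(t-s)}\rho_k(s)\rho_k(t)\sin(\theta_k(t)-\theta_k(s)).
\end{equation}
The solution of $\LL x=0$ with $x(s)=0$ and $\dot x(s)=y$ is $S(\cdot,s)y$. The zeros of $S_k(\cdot,s)$ are the points $f_k^m(s)$, $m\in\Z$, and $\partial_tS_k(f_k(s),s)=-g_k(s)$.

Each $f_k$ is analytic and commutes with translation by $\pi$. It is conjugate, by $\theta_k/\beta_k$, to translation by $\pi/\beta_k$. So it induces a diffeomorphism of $\R/\pi\Z$, which is minimal if $\beta_k$ is irrational. In particular the legs of all chains have lengths bounded above and below.

Differentiating \eqref{eqn:fg} gives $f_k'=(\rho_k\circ f_k)^2/\rho_k^2$. Hence, for a chain, the composition $F_n=f_{k_{n-1}}\circ\dots\circ f_{k_0}$ satisfies
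\begin{equation}\label{eqn:derivative}
F_n'(t_0)=e^{-2\gamma(t_n-t_0)}v_n^{-2}.
\end{equation}
A gain in speed thus corresponds to a contraction of the rf phase.

A chain on a single axis has $v_n\asymp e^{-\gamma(t_n-t_0)}$, so $-\gamma\leq\kappa<\infty$. By \eqref{eqn:kappa}, for each $\eta>0$ there is $C_\eta$ such that all chains satisfy
\begin{equation}\label{eqn:chain_bound}
v_n\leq C_\eta e^{(\kappa+\eta)(t_n-t_0)}.
\end{equation}

\subsection{Rutherford hyperbolas}

Let $K(r)=2r/|r|^3$. For all non-zero $x,y$,
\begin{equation}\label{eqn:K}
|K(x)-K(y)|\leq \frac{C|x-y|}{\min\{|x|,|y|\}^{3}} .
\end{equation}
Given unit vectors $\nu^\pm$ with $\nu^++\nu^-\neq0$, put $h=2/|\nu^++\nu^-|$. Define $\mathcal R(\tau)$ by
\[
\mathcal R=h(e^u\nu^++e^{-u}\nu^-)+h^2(\nu^++\nu^-),\qquad \tau=2(h\sinh u+u).
\]
One computes $|\mathcal R|=2(h\cosh u+1)=d\tau/du$ and $\mathcal R''=K(\mathcal R)$. Moreover,
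\[
\mathcal R-\tau\nu^+=(he^{-u}+h^2)(\nu^++\nu^-)-2u\nu^+ .
\]
For $w\geq 2$, the function $R(\tau)=w^{-2}\mathcal R(w^3\tau)$ solves the same equation. It comes in from the direction $\nu^-$ and leaves in the direction $\nu^+$, with speed $w$ at infinity. Write $d=w^{-2}+w|\tau|$. For bounded $h$ and bounded $\tau\geq0$, the formulas above give
\begin{equation}\label{eqn:hyperbola}
|R|\asymp d,\qquad
|R-w\tau\nu^+|\leq C\frac{\log w}{w^2},\qquad
|\dot R-w\nu^+|\leq\frac{C}{wd}.
\end{equation}
The same holds for $\tau\leq0$ with $-\nu^-$ in place of $\nu^+$. We say that a function $r(t)$ has \emph{encounter data} $(s,w,\nu^-,\nu^+)$ if $r(s)=R(0)$ and $\dot r(s)=\dot R(0)$.

\section{Existence of heating chains}

\subsection{Growth of speed along chains}

\begin{lem}\label{lem:criterion}
Fix an axis $j$. If $f_1,f_2,f_3$ are all translations in the coordinate $\theta_j$, then $\kappa=-\gamma$. If one of them is not, and $\beta_j$ is irrational, then $\kappa>-\gamma$.
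\end{lem}

\begin{proof}
Put $u_n=e^{\gamma t_n}\rho_j(t_n)v_n$. A leg along the axis $k$ that starts at time $t$ multiplies $u_n$ by
\begin{equation}\label{eqn:Lambda}
\Lambda_k(t)=\frac{(\rho_k/\rho_j)(t)}{(\rho_k/\rho_j)(f_k(t))}.
\end{equation}
The derivative of $f_k$ in the coordinate $\theta_j$ is $\Lambda_k^{-2}$. In the first case $u_n$ is therefore constant along every chain, and $\kappa=-\gamma$.

In the second case some $\Lambda_k^{-2}$ has mean $1$ with respect to $\theta_j$, but is not identically $1$. So $\Lambda_k\geq1+c$ on an open arc of $\R/\pi\Z$. Use the axis $k$ when $t_n$ is in this arc, and the axis $j$ otherwise. By minimality and compactness, $f_j$ brings every point into the arc in a bounded number of steps, and these steps do not change $u_n$. Hence $u_n$ grows exponentially in $t_n$.
\end{proof}

\begin{prop}\label{prop:positive}
If the three tunes are irrational, then $\kappa>-\gamma$.
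\end{prop}

\begin{proof}
Suppose not, and apply Lemma~\ref{lem:criterion} with $j=1$. Then $\Lambda_k\equiv1$ for every $k$, so the continuous function $\rho_k/\rho_1$ is invariant under the minimal map $f_k$. Thus $\rho_k/\rho_1$ is constant, and $\ddot\rho_k/\rho_k=\ddot\rho_1/\rho_1$. Summing the second equation of \eqref{eqn:floquet} over $k$, and using \eqref{eqn:trace}, we obtain
\[
3\,\frac{\ddot\rho_1}{\rho_1}=3\gamma^2+\sum_k\rho_k^{-4}>0 .
\]
This is impossible, because $\rho_1$ is positive and periodic.
\end{proof}

\subsection{The ring trap and the linear trap}

\begin{proof}[Proof of Theorem~\ref{thm:resonance}]
If $\beta_k=1/m$ with $m$ an integer, then $f_k(t)=t+m\pi$, which is a translation in every $\theta_j$. So the first case of Lemma~\ref{lem:criterion} applies with $j=3$ if $1/\beta_1$ is an integer. For a ring trap with $1/\beta_3$ an integer, it applies with $j=1$, since $f_2=f_1$.

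For the converse we use Kummer's classical identity for changes of time in a Hill equation. Suppose that $f$ is a translation in $\theta_j$, and let $\psi=(f')^{-1/2}$. Then $\rho_j=\psi\cdot(\rho_j\circ f)$. Since $\psi^2f'=1$, differentiating twice gives
\[
\ddot\rho_j=\ddot\psi\cdot(\rho_j\circ f)+\psi^{-3}\cdot(\ddot\rho_j\circ f).
\]
By \eqref{eqn:floquet},
\begin{equation}\label{eqn:kummer}
Q_j-\gamma^2=\psi^{-4}(Q_j\circ f-\gamma^2)-\ddot\psi/\psi .
\end{equation}
Now assume that $\kappa=-\gamma$, and that $\beta_1$ or $\beta_3$ is irrational. We show that the trap is resonant.

For a ring trap, write $\{1,3\}=\{j,k\}$ with $\beta_j$ irrational. By Lemma~\ref{lem:criterion}, $f=f_k$ is a translation in both $\theta_1$ and $\theta_3$. We combine the two identities \eqref{eqn:kummer} using $2Q_1+Q_3=0$, and find
\[
\ddot\psi=\gamma^2(\psi-\psi^{-3}).
\]
If $\gamma>0$, evaluation at a maximum and at a minimum of the periodic function $\psi$ gives $\psi\equiv1$. If $\gamma=0$, then $\psi$ is constant, and it equals $1$ because $f'$ has mean $1$. So $f_k(t)=t+\pi/\beta_k$. By \eqref{eqn:kummer}, $\pi/\beta_k$ is a period of $Q_1$. Since $q\neq0$, the number $1/\beta_k$ is an integer.

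For a linear trap, suppose first that $\beta_1=\beta_2$ is irrational. As in Proposition~\ref{prop:positive}, $\rho_2/\rho_1$ is constant, and it equals $1$ because the tunes agree. Then $Q_1=Q_2$, which is false. So $\beta_3$ is irrational, and $f_1$ is a translation in $\theta_3$. As $\theta_3$ is an affine function of $t$, we get $f_1(t)=t+\pi/\beta_1$. By \eqref{eqn:kummer} with $j=1$, the number $1/\beta_1$ is an integer.
\end{proof}

\begin{ex}
Consider a ring trap with $a=0$, small $q>0$, and $0\leq\gamma\leq q/2$. Put $q_1=q$ and $q_3=-2q$. The standard expansions for the Mathieu equation \cite{McL} give
\[
\beta_k^2=\tfrac12q_k^2-\gamma^2+O(q^4),\qquad
\log\rho_k=\mathrm{const}-\tfrac12q_k\cos2t+O(q^2).
\]
Thus $f_k(t)=t+\alpha_k+O(q)$, where $\alpha_k=\pi/\beta_k\asymp1/q$. With $j=1$ in \eqref{eqn:Lambda},
\[
\log\Lambda_3(t)=3q\sin\alpha_3\,\sin(2t+\alpha_3)+O(q^2).
\]
It follows that $\kappa\leq Cq^2-\gamma$.

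Suppose also that $|\sin2\alpha_1|\geq\delta$ and $|\sin\alpha_3|\geq\delta$. Every orbit of the rotation by $2\alpha_1$ on $\R/2\pi\Z$ is dense or consists of at least three equally spaced points. By compactness, a number of steps of $f_1$ bounded in terms of $\delta$ brings any $t$ to a point where $\sin\alpha_3\sin(2t+\alpha_3)\geq\delta/4$, if $q$ is small. Hence $\kappa\geq c_\delta q^2-\gamma$. Both signs of $\kappa$ occur, and for these tunes the critical friction is of order $q^2$.
\end{ex}

\subsection{Admissible chains}

\begin{defn}
Let $\Ax\subset\{1,2,3\}$ and $\sigma>0$. A chain with all $k_n\in\Ax$ is \emph{admissible with rate $\sigma$} if $v_n\asymp e^{\sigma t_n}$ and
\begin{equation}\label{eqn:nondeg}
\inf\left\{|S_j(t_{n+1},t_n)|:\ n\geq0,\ j\in\Ax\setminus\{k_n\}\right\}>0 .
\end{equation}
\end{defn}

Since $\sigma>0$, such a chain uses at least two axes. Condition \eqref{eqn:nondeg} will allow us to aim at the next encounter by adjusting the direction of departure. We call a chain \emph{periodic} if the sequence $(t_n \bmod\pi,\,k_n)$ is periodic.

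\begin{prop}\label{prop:admissible}
Suppose that some tune is irrational, and that $0<\sigma_0<\kappa$. Then there is a periodic admissible chain with rate $\sigma>\sigma_0$.
\end{prop}

\begin{proof}
We first remove redundant axes. Suppose that $f_k=f_j^m$ identically, with $j\neq k$ and $m\geq1$. By \eqref{eqn:derivative}, a leg along $k$ can be replaced by $m$ legs along $j$ with the same gain. Also $\beta_j=m\beta_k$. So we may discard the axis $k$ without changing $\kappa$, and we still have an irrational tune.

Repeating this, we reach a set $\Ax$ in which there is no such identity. Relabel so that $1\in\Ax$ and $\beta_1$ is irrational. By analyticity the set
\[
Z=\{t:\ f_k(t)=f_j^m(t)\textrm{ for some } j\neq k\textrm{ in }\Ax\textrm{ and some } m\geq1\}
\]
is finite modulo $\pi$, since only finitely many $m$ can occur. A periodic chain that avoids $Z$ satisfies \eqref{eqn:nondeg}.

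Next we select a chain that grows from the start, as in Pliss' lemma. Fix $\sigma_0<\sigma_1<\sigma_2<\kappa$. The quantity $\log v_n-\sigma_2(t_n-t_0)$ has bounded increments, and it takes arbitrarily large values on chains with axes in $\Ax$. Restart such a chain at the index in $[0,n]$ where this quantity is least. We obtain arbitrarily long pieces along which it is non-negative. By compactness of $\R/\pi\Z$ and a diagonal argument, there is a chain with
\[
v_n\geq e^{\sigma_2(t_n-t_0)}\quad\textrm{for all }n.
\]

By \eqref{eqn:derivative}, the sum $\Sigma=\sum_{n\geq0}F_n'(t_0)$ is finite. Let $L>0$ be a Lipschitz constant for all $\log f_k'$. Let $J=[t_0-\delta,t_0+\delta]$, where $2L\delta\Sigma\leq\log2$. Then
\begin{equation}\label{eqn:distortion}
F_n'(t)\leq2F_n'(t_0)\leq2e^{-2(\sigma_2+\gamma)(t_n-t_0)}\quad\textrm{for } t\in J .
\end{equation}
Indeed, if this holds for all $l<n$, then $|F_l(t)-F_l(t_0)|\leq2\delta F_l'(t_0)$, and so $\log(F_n'(t)/F_n'(t_0))\leq2L\delta\Sigma$.

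Now we close up the chain. Choose disjoint non-degenerate closed intervals $J_1,J_2\subset J$. A bounded number of iterates of $f_1$ brings any point into the middle third of $J_i$, modulo $\pi$. So for large $n$ there are integers $m_i\geq 0$, bounded independently of $n$, and integers $M_i$, such that
\[
h_i=f_1^{m_i}\circ F_n-\pi M_i
\]
maps $J$ into $J_i$, for $i=1,2$. Here $\pi M_i=t_n-t_0+O(1)$. By \eqref{eqn:distortion}, we can fix $n$ so large that $M_i>0$ and $h_i'\leq e^{-2(\sigma_1+\gamma)\pi M_i}$ on $J$.

For each $l\geq1$, the contraction $h_2\circ h_1^l$ has a fixed point in $J$. This point generates a periodic chain. By \eqref{eqn:derivative}, its speeds grow at a rate $\sigma\geq\sigma_1$.

It remains to avoid $Z$. Let $Z'$ be the finite set of points of $J$ that are sent into $Z$ by an initial part, possibly empty, of one of the compositions defining $h_1$ and $h_2$. Consider the map on $h_1(J)\cup h_2(J)$ that equals $h_i^{-1}$ on $h_i(J)$. The points of $J$ at which the $l$-th chain starts a block $h_1$ or $h_2$ form a periodic orbit of this map, of least period $l+1$. These orbits are disjoint for different $l$, so all but finitely many of them avoid $Z'$.
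\end{proof}

\section{Computation of a close encounter}

The next lemma shows that a fast encounter acts as an instantaneous change of direction.

\begin{lem}\label{lem:encounter}
For each $\delta\in(0,1)$ there is $C$ with the following property. Let $I$ be a compact interval of length at most $1/\delta$. Let $s\in I$, $w\geq C$, and $|\nu^++\nu^-|\geq\delta$. Put
\[
\ell(t)=\begin{cases}-wS(t,s)\nu^-,& t\leq s,\\ \phantom{-}wS(t,s)\nu^+,& t\geq s,\end{cases}
\]
and assume that $|\ell(t)|\geq\delta w|t-s|$ on $I$. Let $G$ be continuous, with $\|G\|_{L^1(I)}\leq1$, and put $\eps=w^{-2}\log w+\|G\|_{L^1(I)}$.

Then the solution of $\LL r=K(r)+G$ with encounter data $(s,w,\nu^-,\nu^+)$ exists on $I$, and there it satisfies
\[
|r-\ell|\leq C\eps,\qquad |r|\geq C^{-1}w^{-2},\qquad|\dot r|\leq Cw .
\]
Moreover, $|\dot r-\dot\ell|\leq C\eps$ at the points of $I$ with $|t-s|\geq\delta$.
\end{lem}

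\begin{proof}
We treat $\tau=t-s\geq0$; the other side is the same. Let $d=w^{-2}+w\tau$, and take as approximate solution
\[
\bar r=\ell+D,\qquad D=R(\tau)-w\tau\nu^+ .
\]
We have $\bar r-R=\ell-w\tau\nu^+=O(w\tau^2)$, so $\bar r$ has the same initial data as $r$.

Also $|\bar r|\geq c_1d$ for some $c_1>0$. For $\tau$ below a small constant, this follows from $|R|\asymp d$ and $w\tau^2\leq\tau d$. For larger $\tau$, it follows from the hypothesis on $\ell$ and the bound on $D$ in \eqref{eqn:hyperbola}.

Since $\LL\ell=0$ and $\ddot D=K(R)$, the estimates \eqref{eqn:K} and \eqref{eqn:hyperbola} give
\[
|\LL\bar r-K(\bar r)|=|K(R)-K(\bar r)+2\gamma\dot D+QD|
\leq C\left(\frac{w\tau^2}{d^3}+\frac1{wd}+\frac{\log w}{w^2}\right).
\]
As $w\tau^2/d^3\leq1/(wd)$, the integral of the right side is at most $Cw^{-2}\log w$.

Let $y=r-\bar r$, and let $M(\tau)$ be the maximum of $|\dot y|$ on $[s,s+\tau]$. Then $|y|\leq\tau M$. As long as $M\leq c_1w/2$, we have $|r|\geq c_1d/2$, and by \eqref{eqn:K}
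\[
M(\tau)\leq C\eps+C\int_0^\tau\left(1+\frac{\tau'}{d(\tau')^3}\right)M(\tau')\,d\tau' .
\]
We have $\int_0^\infty\tau\, d(\tau)^{-3}d\tau=1/2$ for every $w$. So Gronwall's inequality gives $M\leq C\eps$, which is less than $c_1w/2$ for large $w$. The bound therefore holds up to the end of $I$. The assertions follow from $r-\ell=D+y$ and \eqref{eqn:hyperbola}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:two}}

\subsection{Existence of shadowing solutions}

Let $P=\lfloor N/2\rfloor$. We relabel the ions by $\pm1,\dots,\pm P$, together with $0$ if $N$ is odd. Write
\[
x_{\pm p}=X_p\pm\tfrac12r_p\quad(1\leq p\leq P),\qquad x_0=X_0 .
\]
Then \eqref{eqn:main} is equivalent to
\begin{equation}\label{eqn:pairs}
\LL r_p=K(r_p)+G_p-G_{-p},\qquad \LL X_p=\tfrac12(G_p+G_{-p}),
\end{equation}
where the second equation includes $p=0$ for odd $N$, and
\begin{equation}\label{eqn:G}
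G_i=\sum_{|j|\neq|i|}\frac{x_i-x_j}{|x_i-x_j|^3}.
\end{equation}

All the pairs will follow the same chain, with different amplitudes. Their centers $X_p$ will be offset, so that ions of different pairs pass each other with little deflection.

\begin{prop}\label{prop:shadow}
Consider an admissible chain with rate $\sigma$. If $N\geq3$, assume that $\sigma>2\gamma$. Let $V$ be the span of the $e_k$ with $k\in\Ax$, and fix a unit vector $\nu_0^-\in V$ different from $-e_{k_0}$.

Then for all large $A$ there is a solution of \eqref{eqn:main} such that
\[
E(t)\asymp A^2e^{2\sigma t}\ \textrm{ for } t\geq t_0,\qquad
\limsup_{t\to\infty}e^{-\sigma t}|x_i(t)|>0\ \textrm{ for } i\neq0 .
\]
Its component $r_1$ has encounter data $(t_0,2A,\nu_0^-,\nu_0^+)$, with $|\nu_0^+-e_{k_0}|\leq CA^{-3/2}$.
\end{prop}

\begin{proof}
Constants may depend on the chain, on $\nu_0^-$ and on $N$, but not on $n$ or $A$. Put $m_0=t_0$, $m_n=(t_{n-1}+t_n)/2$ for $n\geq1$, and $I_n=[m_n,m_{n+1}]$. The broken trajectory of the chain is
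\[
\xi(t)=v_nS(t,t_n)e_{k_n}=-v_{n+1}S(t,t_{n+1})e_{k_n},\qquad t\in[t_n,t_{n+1}] .
\]
It always lies on a coordinate axis, and $|\xi(t)|\asymp v_n|t-t_n|$ on $I_n$. Define
\[
\eps_n=A^{-3/4}e^{-\sigma t_n/2},\qquad \Delta_n=A^{-3/2}e^{-3\sigma t_n/2}.
\]
We find the solution as a fixed point, in five steps.

\smallskip
\noindent\emph{Step 1: the offset.}
Let
\[
Y(t)=e^{-\gamma t}\sum_{k\in\Ax}\rho_k(t)\sin(\theta_k(t)-\phi)\,e_k ,
\]
so that $\LL Y=0$. Choose $\phi\in[0,\pi]$ with $|\sin(\theta_k(t_n)-\phi)|\geq c(n+1)^{-2}$ for all $k$ and $n$. This is possible for small $c$, since the excluded set has measure $O(c)$.

As $\Ax$ has at least two elements, $Y(t_n)$ is at distance at least $c(n+1)^{-2}e^{-\gamma t_n}$ from each coordinate axis. Also $|Y(t_n)|\leq Ce^{-\gamma t_n}$. Hence every vector $u$ on a coordinate axis satisfies
\begin{equation}\label{eqn:offset}
|u+Y(t_n)|\geq c(n+1)^{-2}\left(|u|+e^{-\gamma t_n}\right).
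\end{equation}

\smallskip
\noindent\emph{Step 2: the unknowns.}
For each pair $p$ and each $n\geq0$ we introduce encounter data $(s_n,w_n,\nu_n^-,\nu_n^+)$; we omit the index $p$ when possible. We write
\[
s_n=t_n+\tau_n,\qquad w_n=2pAv_ne^{\omega_n},\qquad\tau_0=\omega_0=0 .
\]
The unit vectors $\nu_n^+$ and $\nu_{n+1}^-$ lie in $V$, close to $e_{k_n}$. They are determined by their components $\nu^+_{n,j}$ and $\nu^-_{n+1,j}$ with $j\in\Ax\setminus\{k_n\}$. We also treat the forces $G_i$ as unknowns, given by one function in $C(I_n,V)$ for each $i$ and $n$. For $N=2$ we set $G_i=0$ instead.

Let $\mathcal B$ be the set of all unknowns such that
\begin{equation}\label{eqn:box}
|\tau_n|,\ |\nu^+_{n,j}|,\ |\nu^-_{n+1,j}|\leq\Delta_n,\qquad
|\omega_n|\leq A^{-1},\qquad
\|G_i\|_{L^1(I_n)}\leq\eps_n .
\end{equation}
It is a closed convex subset of a countable product of Banach spaces. On $\mathcal B$, for large $A$, we have $w_n\asymp Ae^{\sigma t_n}$, and therefore
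\begin{equation}\label{eqn:scales}
\frac{\log w_n}{w_n^2}\leq\eps_n,\qquad
\frac{\eps_n}{w_n}\leq CA^{-1/4}\Delta_n,\qquad
w_n\Delta_n\leq CA^{-1/2}e^{-\sigma t_n/2}.
\end{equation}

Given a point of $\mathcal B$, let $r_{p,n}$ be the solution on $I_n$ of the first equation in \eqref{eqn:pairs} with the chosen encounter data. The interval $I_n$ stays a definite distance away from $f_{k_n}(s_n)$, and from $f_{k_{n-1}}^{-1}(s_n)$ when $n\geq1$. Also $|e_{k_{n-1}}+e_{k_n}|\geq\sqrt2$. So Lemma~\ref{lem:encounter} applies, with $\delta$ independent of $n$ and $A$, and with an error $O(\eps_n)$.

We solve the second equation in \eqref{eqn:pairs} by
\begin{equation}\label{eqn:X}
X_p(t)=pY(t)-\frac12\int_t^\infty S(t,t')\,(G_p+G_{-p})(t')\,dt' .
\end{equation}
For $N=2$ the integral vanishes. For $N\geq3$, the integral and its derivative are bounded on $I_n$ by $C\sum_{l\geq n}e^{\gamma(t_l-t_n)}\eps_l\leq C\eps_n$, since $\sigma>2\gamma$.

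This defines positions $x_i$ on each $I_n$. The function $\ell/w$ of Lemma~\ref{lem:encounter} is Lipschitz in $(s,\nu^-,\nu^+)$. By \eqref{eqn:box} and \eqref{eqn:scales}, we obtain on $I_n$
\begin{equation}\label{eqn:positions}
x_i(t)=iAe^{\omega_{|i|,n}}\xi(t)+|i|\,Y(t)+O\!\left(A^{-1/2}e^{-\sigma t_n/2}\right).
\end{equation}
Here $i$ is the integer label of the ion, and the first two terms are absent for $i=0$.

\smallskip
\noindent\emph{Step 3: the new forces.}
Let $N\geq3$, $|i|\neq|j|$, and $t\in I_n$. By \eqref{eqn:positions},
\[
x_i-x_j=u+(|i|-|j|)Y(t_n)+O\!\left(|t-t_n|+A^{-1/2}e^{-\sigma t_n/2}\right),
\]
where $u$ lies on a coordinate axis and $|u|\geq cAv_n|t-t_n|$. We apply \eqref{eqn:offset} to $u/(|i|-|j|)$. For large $A$ the error term is absorbed, uniformly in $n$, because $v_n$ grows exponentially and $\sigma/2>\gamma$. Thus
\begin{equation}\label{eqn:distance}
|x_i-x_j|\geq c(n+1)^{-2}\left(Av_n|t-t_n|+e^{-\gamma t_n}\right).
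\end{equation}
Define $\hat G_i$ by inserting these positions into \eqref{eqn:G}. Integrating the inverse square of \eqref{eqn:distance}, we get
\[
\|\hat G_i\|_{L^1(I_n)}\leq C(n+1)^4A^{-1}e^{-(\sigma-\gamma)t_n}\leq\eps_n
\]
for large $A$, since $\sigma-\gamma>\sigma/2$.

\smallskip
\noindent\emph{Step 4: the matching conditions.}
Fix $p$ and $n$, and write $k=k_n$. Put
\[
\ell^+=w_nS(\cdot,s_n)\nu_n^+,\qquad \ell^-=-w_{n+1}S(\cdot,s_{n+1})\nu_{n+1}^- .
\]
Let $z$ be the solution of $\LL z=0$ that has the same value and derivative at $m_{n+1}$ as $(r_{p,n}-\ell^+)-(r_{p,n+1}-\ell^-)$. By Lemma~\ref{lem:encounter}, $|z|+|\dot z|\leq C\eps_n$ on $I_n\cup I_{n+1}$. The pieces $r_{p,n}$ and $r_{p,n+1}$ join to a $C^1$ function if and only if
\begin{equation}\label{eqn:match}
\ell^-=\ell^++z .
\end{equation}

For $j\in\Ax\setminus\{k\}$, condition \eqref{eqn:nondeg} shows that $S_j(s_{n+1},s_n)$ and $S_j(s_n,s_{n+1})$ are bounded away from zero. So the $j$-th component of \eqref{eqn:match} holds identically as soon as it holds at $s_{n+1}$ and at $s_n$. This means that
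\begin{equation}\label{eqn:directions}
\nu^+_{n,j}=-\frac{z_j(s_{n+1})}{w_nS_j(s_{n+1},s_n)},\qquad
\nu^-_{n+1,j}=-\frac{z_j(s_n)}{w_{n+1}S_j(s_n,s_{n+1})}.
\end{equation}
Denote the right sides by $\hat\nu^+_{n,j}$ and $\hat\nu^-_{n+1,j}$. By \eqref{eqn:scales}, they are $O(A^{-1/4}\Delta_n)$.

For the $k$-th component we compare values and derivatives at $s_{n+1}$. The two conditions are equivalent to
\begin{equation}\label{eqn:recursion}
\tau_{n+1}=f_k'(t_n)\tau_n+\Phi_n,\qquad\omega_{n+1}=\omega_n+\Psi_n,
\end{equation}
where
\begin{align*}
\Phi_n&=\tau_{n+1}-f_k'(t_n)\tau_n+\frac1{g_k(t_n)}\left(S_k(s_{n+1},s_n)+\frac{z_k(s_{n+1})}{w_n\nu^+_{n,k}}\right),\\
\Psi_n&=\log\frac{-\nu^+_{n,k}\,\partial_tS_k(s_{n+1},s_n)-\dot z_k(s_{n+1})/w_n}{g_k(t_n)\,\nu^-_{n+1,k}} .
\end{align*}
From $S_k(f_k(s),s)=0$ and $\partial_tS_k(f_k(s),s)=-g_k(s)$ we get
\begin{align*}
S_k(s_{n+1},s_n)&=-g_k(t_n)\left(\tau_{n+1}-f_k'(t_n)\tau_n\right)+O(\Delta_n^2),\\
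\partial_tS_k(s_{n+1},s_n)&=-g_k(t_n)+O(\Delta_n).
\end{align*}
Hence $|\Phi_n|\leq CA^{-1/4}\Delta_n$ and $|\Psi_n|\leq C\Delta_n$ on $\mathcal B$.

Set $\hat\tau_0=\hat\omega_0=0$, and
\[
\hat\tau_{n+1}=f_{k_n}'(t_n)\hat\tau_n+\Phi_n,\qquad \hat\omega_{n+1}=\hat\omega_n+\Psi_n.
\]
By \eqref{eqn:derivative}, $F_n'(t_0)/F_{l+1}'(t_0)\leq Ce^{-2\sigma(t_n-t_l)}$ for $l<n$. Therefore
\[
|\hat\tau_n|\leq CA^{-1/4}\sum_{l<n}e^{-2\sigma(t_n-t_l)}\Delta_l\leq CA^{-1/4}\Delta_n,
\qquad|\hat\omega_n|\leq CA^{-3/2}.
\]

\smallskip
\noindent\emph{Step 5: the fixed point.}
For large $A$, Steps 3 and 4 show that $(\tau,\omega,\nu,G)\mapsto(\hat\tau,\hat\omega,\hat\nu,\hat G)$ maps $\mathcal B$ into itself. This map is continuous in the product topology. Indeed, each $r_{p,n}$ stays away from $0$ and depends continuously on finitely many unknowns, and the integral in \eqref{eqn:X} converges uniformly on $\mathcal B$.

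For fixed $n$, the functions $\hat G_i$ are bounded and Lipschitz on $I_n$, uniformly over $\mathcal B$. This follows from \eqref{eqn:distance} and the bounds on the velocities. By the Arzel\`a--Ascoli theorem, the image of $\mathcal B$ is relatively compact.

The Schauder--Tychonoff theorem states that a continuous self-map of a non-empty closed convex subset of a Fr\'echet space, with relatively compact image, has a fixed point. At a fixed point, \eqref{eqn:G}, \eqref{eqn:directions} and \eqref{eqn:recursion} hold. So the pieces join to a solution of \eqref{eqn:main} on $[t_0,\infty)$, which extends to all times.

At the times $m_n$, $n\geq1$, formula \eqref{eqn:positions} shows that all the mutual distances, and all $|x_i|$ with $i\neq0$, are $\asymp Av_n$. The velocities are $O(Av_n)$. Hence $E(m_n)\asymp A^2e^{2\sigma t_n}$, and \eqref{eqn:apriori} extends the estimate to all $t\geq t_0$.
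\end{proof}

\subsection{The case of $N$ ions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:positive} and~\ref{prop:admissible}, $(Q_*,0)$ has a periodic admissible chain, with some rate $\sigma_*>0$. Its initial time is a fixed point modulo $\pi$ of a finite composition of the maps $f_k$. By \eqref{eqn:derivative}, the derivative at this point is less than $1$.

Stability is an open condition. The functions $\rho_k$ depend continuously on $(Q,\gamma)$ in the uniform norm, so the maps $f_k$ do so in the $C^1$ norm. The fixed point therefore persists, and so do the finitely many inequalities in \eqref{eqn:nondeg}. Thus every $(Q,\gamma)$ close to $(Q_*,0)$ has a periodic admissible chain with rate $\sigma\geq\sigma_0:=\sigma_*/2$. We take $\gamma_0<\sigma_0/2$ small, and apply Proposition~\ref{prop:shadow} with $\nu_0^-=e_{k_0}$.
\end{proof}

\subsection{The case of two ions}

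For $N=2$ the equations \eqref{eqn:pairs} decouple into $\LL X=0$ and $\LL r=K(r)$. We have
\[
E=|X|^2+|\dot X|^2+\tfrac12H,\qquad H=\tfrac12\left(|r|^2+|\dot r|^2\right)+\frac2{|r|},
\]
and $|\dot H|\leq CH$. Also $|X|+|\dot X|=O(e^{-\gamma t})$.

\begin{lem}\label{lem:upper}
For each $\eta>0$ there are $T,H_*>0$ such that, for every solution and every $s$,
\[
H(s)\geq H_*\quad\Longrightarrow\quad H(s+T)\leq e^{2(\kappa+2\eta)T}H(s).
\]
\end{lem}

\begin{proof}
Call a continuous function $y$ a \emph{broken solution} if its zeros are isolated, $\LL y=0$ away from them, and $\mathcal E=\frac12(|y|^2+|\dot y|^2)$ extends to a positive continuous function.

Let $t<t'$ be consecutive zeros of a broken solution. If the component $y_k$ does not vanish identically on $[t,t']$, then $t'=f_k^m(t)$ for some $m\geq1$. In that case $|\dot y_k|$ is multiplied, between $t$ and $t'$, by the gain of $m$ legs along the axis $k$. So the factor by which $|\dot y|$ is multiplied is at most the gain of some piece of chain from $t$ to $t'$.

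The speed is continuous at the zeros, so we can concatenate these pieces and use \eqref{eqn:chain_bound}. On an interval of length $L$ with no interior zero, $\mathcal E$ is multiplied by at most $Ce^{-2\gamma L}\leq Ce^{2\kappa L}$. Hence
\[
\mathcal E(s+T)\leq C_\eta' e^{2(\kappa+\eta)T}\mathcal E(s)
\]
for all broken solutions and all $T>0$. Fix $T$ with $C_\eta'<e^{2\eta T}$.

Suppose that the lemma fails for this $T$. Then there are solutions $r_l$ and times $s_l$ that violate it, with $\lambda_l^2:=H_l(s_l)\to\infty$. By periodicity we may assume that $s_l\to s$. Put $y_l=r_l/\lambda_l$ and $\mu_l=2\lambda_l^{-3}$. Then
\[
\LL y_l=\mu_l\frac{y_l}{|y_l|^3},\qquad
\mathcal E_l:=\frac{H_l}{\lambda_l^2}=\frac12\left(|y_l|^2+|\dot y_l|^2\right)+\frac{\mu_l}{|y_l|}.
\]
On $[s-1,s+T+1]$ the functions $\mathcal E_l$ and $y_l$ are uniformly bounded and uniformly Lipschitz, and $\mathcal E_l\geq c$. Along a subsequence they converge uniformly, to limits $\mathcal E$ and $y$. Where $y\neq0$, the convergence of $y_l$ is locally $C^1$. There $\LL y=0$ and $\mathcal E=\frac12(|y|^2+|\dot y|^2)$.

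Finally,
\[
\frac12\frac{d^2}{dt^2}|y_l|^2=|\dot y_l|^2+\frac{\mu_l}{|y_l|}-y_l\cdot(2\gamma\dot y_l+Qy_l)\geq\mathcal E_l-C|y_l| .
\]
So near a zero of $y$ the functions $|y_l|^2$ are uniformly convex, and so is their limit. The zeros of $y$ are therefore isolated. Thus $y$ is a broken solution with $\mathcal E(s+T)\geq e^{2(\kappa+2\eta)T}\mathcal E(s)$, contrary to the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
(a) By Lemma~\ref{lem:upper} and $|\dot H|\leq CH$,
\[
H(s+T)\leq\max\left\{e^{2(\kappa+2\eta)T}H(s),\ e^{CT}H_*\right\}.
\]
Iterating, we get $\chi\leq\max\{\kappa+2\eta,0\}$ for every $\eta>0$. If $\kappa<0$, choose $\eta$ with $\kappa+2\eta<0$. Then $\limsup H\leq e^{2CT}H_*$. In this case $\gamma\geq-\kappa>0$, so $X$ and $\dot X$ tend to zero.

(b) Propositions~\ref{prop:admissible} and~\ref{prop:shadow} give solutions with $\chi$ arbitrarily close to $\kappa$. The opposite inequality is (a).

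(c) By Proposition~\ref{prop:positive}, $\kappa>0$, and we may assume $\sigma_0>0$. No axis is discarded in the proof of Proposition~\ref{prop:admissible}, so $V=\R^3$. We keep the set $Z$, the interval $J$, and the contraction $h_2\circ h_1^l$ from that proof. Since $X$ can be chosen freely, it suffices to treat an open set $U\subset\R^6$ of initial data for $r$.

The solutions of $\LL\ell=0$ have components $c_k\rho_k\sin(\theta_k-\phi_k)$. By Kronecker's theorem, the points $(\theta_k(n\pi))_{k=1,2,3}$, $n\geq1$, are dense in $(\R/2\pi\Z)^3$. So there is a solution $\ell$ with data in $U$, with $\ell(0)\neq0$ and all $c_k\neq0$, that vanishes at some positive time. Let $t_0$ be the first such time. Then
\[
\ell=-wS(\cdot,t_0)\nu_0^-,
\]
where $w>0$ and the unit vector $\nu_0^-$ has no zero component.

If we move $t_0$ slightly, keeping $w$ and $\nu_0^-$ fixed, the data of $\ell$ stay in $U$, and $\ell$ still has no zero in $[0,t_0)$. So we may assume that $t_0$ lies outside the countable set of points that some composition of the $f_k$, possibly empty, sends into $Z$.

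Start a chain at $t_0$. Use the axis $1$ until the time falls in $J$ modulo $\pi$, and from then on repeat the sequence of axes that defines $h_2\circ h_1^l$. This chain avoids $Z$, and modulo $\pi$ it converges exponentially fast to the periodic chain. It is therefore admissible, with the same rate $\sigma>\sigma_0$.

Apply Proposition~\ref{prop:shadow} with $2A=\lambda w$. We obtain a solution with $\chi=\sigma$ and with encounter data $(t_0,\lambda w,\nu_0^-,\nu_0^+)$. Lemma~\ref{lem:encounter} on $[0,t_0]$, with $G=0$, gives
\[
(r(0),\dot r(0))=\lambda\,(\ell(0),\dot\ell(0))+O(\lambda^{-2}\log\lambda).
\]
This point belongs to $\lambda U$ for all large $\lambda$.
\end{proof}

\begin{thebibliography}{BKQW89}

\bibitem[AGS22]{AGS}
S.~W. Akingbade, M.~Gidea, and T.~M-Seara.
Arnold diffusion in a model of dissipative system.
arXiv:2206.14878, 2022.

\bibitem[BKQW89]{BKQW}
R.~Bl\"umel, C.~Kappler, W.~Quint, and H.~Walther.
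Chaos and order of laser-cooled ions in a Paul trap.
\emph{Phys. Rev. A}, 40:808, 1989.

\bibitem[Bol06]{Bolotin}
S.~Bolotin.
Symbolic dynamics of almost collision orbits and skew products of symplectic maps.
\emph{Nonlinearity}, 19:2041--2063, 2006.

\bibitem[BM00]{BM}
S.~V. Bolotin and R.~S. MacKay.
Periodic and chaotic trajectories of the second species for the $n$-centre problem.
\emph{Celestial Mech. Dynam. Astronom.}, 77:49--75, 2000.

\bibitem[GT08]{GT}
V.~Gelfreich and D.~Turaev.
Unbounded energy growth in Hamiltonian systems with a slowly varying parameter.
\emph{Comm. Math. Phys.}, 283:769--794, 2008.

\bibitem[LP99]{LP}
R.~de~la Llave and N.~P. Petrov.
Theory of circle maps and the problem of one-dimensional optical resonator with a periodically moving wall.
\emph{Phys. Rev. E}, 59:6637, 1999.

\bibitem[MW66]{MW}
W.~Magnus and S.~Winkler.
\emph{Hill's Equation}.
Interscience, New York, 1966.

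\bibitem[McL47]{McL}
N.~W. McLachlan.
\emph{Theory and Application of Mathieu Functions}.
Clarendon Press, Oxford, 1947.

\bibitem[Mor76]{Morris}
G.~R. Morris.
A case of boundedness in Littlewood's problem on oscillatory differential equations.
\emph{Bull. Austral. Math. Soc.}, 14:71--93, 1976.

\bibitem[NWB17]{NWB}
Y.~S. Nam, D.~K. Weiss, and R.~Bl\"umel.
Explicit, analytical radio-frequency heating formulas for spherically symmetric nonneutral plasmas in a Paul trap.
arXiv:1708.03339, 2017.

\bibitem[Pau90]{Paul}
W.~Paul.
Electromagnetic traps for charged and neutral particles.
\emph{Rev. Mod. Phys.}, 62:531, 1990.

\bibitem[STR10]{STR}
K.~Shah, D.~Turaev, and V.~Rom-Kedar.
Exponential energy growth in a Fermi accelerator.
\emph{Phys. Rev. E}, 81:056205, 2010.

\bibitem[vM$^+$21]{vanMourik}
M.~W. van Mourik, P.~Hrmo, L.~Gerster, B.~Wilhelm, R.~Blatt, P.~Schindler, and T.~Monz.
RF-induced heating dynamics of non-crystallized trapped ions.
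arXiv:2104.10623, 2021.

\bibitem[WSL59]{WSL}
R.~F. Wuerker, H.~Shelton, and R.~V. Langmuir.
Electrodynamic containment of charged particles.
\emph{J. Appl. Phys.}, 30:342, 1959.

\bibitem[Zho19]{Zhou}
J.~Zhou.
A rectangular billiard with moving slits.
arXiv:1907.11756, 2019.

\end{thebibliography}

\end{document}
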